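\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, hyperref, geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[Weights preserving the $2$-adic valuation]{The weights that preserve the $2$-adic valuation of the Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all weights $b$ for which the weighted Catalan numbers $C_n^b$ have the same $2$-adic valuations as the Catalan numbers. This happens if and only if $b(0)$ is odd and, for every $m\geq1$, the $m$th finite difference of $b$ at $0$ is divisible by $2^{s_2(m+2)}$, where $s_2$ is the binary digit sum. The criterion contains the sufficient conditions of Postnikov--Sagan and Gao--Gu, as well as An's criterion for polynomial weights. It also shows that a conjecture of Gao and Gu, recently disproved by Inagaki and Pramatarova, becomes true once a single congruence is added. For weighted $q$-Catalan numbers with $q$ a prime power, we find the exact condition under which the corresponding congruence holds for all shifts of the weight.
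\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The power of $2$ dividing the Catalan number $C_n=\frac{1}{n+1}\binom{2n}{n}$ can be read from the binary expansion of $n+1$. For a prime $p$, write $\xi_p$ for the $p$-adic valuation, with $\xi_p(0)=\infty$, and $s_p$ for the digit sum in base $p$. Legendre's formula $\xi_p(n!)=(n-s_p(n))/(p-1)$ gives
\[\xi_2(C_n)=s_2(n+1)-1,\]
and Deutsch and Sagan \cite{DS} explained this identity by a group action on binary trees. This paper is about the weighted enumerations of Dyck paths that obey the same formula.

A \emph{Dyck path} of semilength $n$ is a lattice path from $(0,0)$ to $(2n,0)$ with up-steps $(1,1)$ and down-steps $(1,-1)$ that stays weakly above the horizontal axis.

\begin{definition}
Let $b$ be a function on $\Z_{\geq0}$ with values in a commutative ring. The \emph{weighted Catalan number} $C_n^b$ is the sum of $b(h_1)\dotsm b(h_n)$ over all Dyck paths of semilength $n$, where $h_1,\dotsc,h_n$ are the heights at which the up-steps of the path begin.
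\end{definition}

Cutting a path at its first return to the axis leads to the classical continued fraction \cite{Fl}
\begin{equation}\label{eq:cf}
\sum_{n\geq0}C_n^bz^n=\cfrac{1}{1-\cfrac{b(0)z}{1-\cfrac{b(1)z}{1-\cdots}}}.
\end{equation}
We use the shift and difference operators, defined by $(Sf)(x)=f(x+1)$ and $\Delta f=Sf-f$.

Postnikov and Sagan \cite{PS} proved that $\xi_2(C_n^b)=\xi_2(C_n)$ for all $n$ when $b(0)$ is odd and $2^{m+1}$ divides every value of $\Delta^mb$ for each $m\geq1$. Their motivating example was $b(x)=(2x+1)^2$, for which $C_n^b$ counts combinatorial types of plane Morse links. Gao and Gu saved a factor of $2$ in this hypothesis for every $m\geq2$.

\begin{theorem}[{\cite[Theorem 2.1]{GG}}]\label{thm:GG}
Let $b:\Z_{\geq0}\to\Z$. Suppose that $b(0)$ is odd, and that $4\mid(\Delta b)(x)$ and $2^m\mid(\Delta^mb)(x)$ for all $m\geq2$ and $x\geq0$. Then $\xi_2(C_n^b)=\xi_2(C_n)$ for all $n$.
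\end{theorem}

For a polynomial $b(x)=c_0+c_1x+c_2x^2+\dotsb\in\Z[x]$, Konvalinka \cite{Ko} conjectured that the same conclusion holds if and only if
\begin{equation}\label{eq:An}
2\nmid c_0,\qquad 4\mid c_1+c_2+c_3+\dotsb,\qquad 2\mid c_3+c_5+c_7+\dotsb.
\end{equation}
An \cite{An} proved this conjecture and a generalization of it; for the contents of his thesis we rely on the accounts in \cite{GG,IP}. Gao and Gu \cite[Conjecture 2.14]{GG} then conjectured that for an arbitrary weight it suffices to have $b(0)$ odd, $b(0)\equiv b(1)\pmod 4$, and $2^{m-s_2(m)}\mid(\Delta^mb)(x)$ for all $m\geq2$ and $x\geq0$. Inagaki and Pramatarova \cite{IP} recently gave counterexamples, which fail at $n=4$.

We give a necessary and sufficient condition that applies to every weight: $b(0)$ must be odd, and $(\Delta^mb)(0)$ must be divisible by $2^{s_2(m+2)}$ for all $m\geq1$. This divisor is at most $m+3$, and it equals $2$ for infinitely many $m$. Section~\ref{sec:thm} proves the criterion, together with versions for higher powers of $2$ and for the inequality $\xi_2(C_n^b)\geq\xi_2(C_n)$. There we also recover Theorem~\ref{thm:GG} and \eqref{eq:An}, and we repair the conjecture of Gao and Gu. Section~\ref{sec:q} treats weighted $q$-Catalan numbers, strengthening results from \cite{Ko} and \cite{GG}.

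\section{The main theorem}\label{sec:thm}

\begin{theorem}\label{thm:main}
Let $b:\Z_{\geq0}\to\Z$. Then $\xi_2(C_n^b)=\xi_2(C_n)$ for all $n\geq0$ if and only if
\begin{enumerate}
\item $b(0)$ is odd, and
\item $2^{s_2(m+2)}\mid(\Delta^mb)(0)$ for all $m\geq1$.
\end{enumerate}
More precisely, for each $N\geq1$, the equality holds for all $n\leq N$ if and only if \textup{(1)} holds and \textup{(2)} holds for $1\leq m\leq N-1$.
\end{theorem}

For example, $b(x)=1+2\binom{x}{6}$ satisfies these conditions, although $\Delta^6b=2$. Its shift $Sb$ does not satisfy them, so the point $x=0$ plays a special role.

Throughout this section we write $s=s_2$ and $\kappa_n=\xi_2(C_n)=s(n+1)-1$. We will use Newton's formula $f(x)=\sum_{m=0}^x\binom xm(\Delta^mf)(0)$ and two consequences of Legendre's formula,
\begin{equation}\label{eq:kummer}
\xi_2\binom li=s(i)+s(l-i)-s(l),\qquad s(i+j)\leq s(i)+s(j).
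\end{equation}

We deduce Theorem~\ref{thm:main} from a statement about polynomials. Let $\Lambda=\Z[y_0,y_1,\dotsc]$ and define the \emph{generic weight} $w:\Z_{\geq0}\to\Lambda$ by
\[w(x)=\sum_{m=0}^x2^{s(m+2)-1}y_m\binom xm,\qquad\text{so that}\qquad(\Delta^mw)(0)=2^{\kappa_{m+1}}y_m.\]

\begin{theorem}\label{thm:integral}
For each $n\geq1$ there is a polynomial $P_n\in\Z[y_0,\dotsc,y_{n-1}]$ such that $C_n^w=2^{\kappa_n}P_n$.
\end{theorem}

The arguments of \cite{PS} and \cite{GG} analyze orbits of binary trees one at a time. We work instead with the numerators and denominators of truncations of \eqref{eq:cf}, roughly doubling the depth at each step. Each doubling appears to lose a factor of $2$. We recover it by showing that a suitable shift and a suitable reflection of $w$ leave the coordinates $y_m$ unchanged modulo $2$.

\subsection{Continuants}

For $i\geq0$ and $j\geq i-1$, define the \emph{continuant}
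\[K[i,j]=\sum_I\prod_{h\in I}\bigl(-w(h)z\bigr)\in\Lambda[z],\]
where $I$ runs over the subsets of $\{i,\dotsc,j\}$ containing no two consecutive integers. In particular $K[i,i-1]=1$, and every continuant has constant term $1$. The next lemma is classical; compare \cite[Section 6.7]{GKP} and \cite[Lemma 4.1]{GG}.

\begin{lemma}\label{lem:continuant}
For $n\geq1$ we have
\begin{gather}
K[0,n]K[1,n-1]-K[1,n]K[0,n-1]=-w(0)\dotsm w(n)z^{n+1},\label{eq:det}\\
\sum_{l\geq0}C_l^wz^l\equiv\frac{K[1,n]}{K[0,n]}\pmod{z^{n+2}}.\label{eq:convergent}
\end{gather}
\end{lemma}
\begin{proof}
Identity \eqref{eq:det} is immediate for $n=1$. For $n\geq2$ and $i=0,1$ we have $K[i,n]=K[i,n-1]-w(n)zK[i,n-2]$. Hence passing from $n-1$ to $n$ multiplies the left side by $w(n)z$.

Similarly, $K[i,n]=K[i+1,n]-w(i)zK[i+2,n]$ for $i<n$. It follows that $K[1,n]/K[0,n]$ is the continued fraction \eqref{eq:cf} for the weight that agrees with $w$ on $\{0,\dotsc,n\}$ and vanishes elsewhere. In a path of semilength at most $n+1$, every up-step begins at height at most $n$. This gives \eqref{eq:convergent}.
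\end{proof}

Let $L\geq4$ be a power of $2$. We will work with the six polynomials
\begin{align*}
A=A_L&=K[0,L-3], & A'&=K[L,2L-3], & B^*&=2zK[0,L-4],\\
B=B_L&=2zK[1,L-3], & B'&=2zK[L+1,2L-3], & E&=4z^2K[1,L-4].
\end{align*}

\begin{lemma}\label{lem:doubling}
With $u=w(L-2)$ and $v=w(L-1)$, we have
\begin{align}
AE&=BB^*-4w(0)\dotsm w(L-3)z^L,\label{eq:AE}\\
2A_{2L}&=2AA'-uB^*A'-vAB',\label{eq:A}\\
2B_{2L}&=2BA'-uEA'-vBB'.\label{eq:B}
\end{align}
\end{lemma}
\begin{proof}
The first identity is \eqref{eq:det} for $n=L-3$, multiplied by $4z^2$. For the other two, let $i\in\{0,1\}$. A set $I$ contributing to $K[i,2L-3]$ contains at most one of $L-2$ and $L-1$. Separating the three cases gives
\begin{align*}
K[i,2L-3]={}&K[i,L-3]K[L,2L-3]-uzK[i,L-4]K[L,2L-3]\\
&-vzK[i,L-3]K[L+1,2L-3].
\end{align*}
Multiply by $2$ when $i=0$ and by $4z$ when $i=1$.
\end{proof}

\subsection{Shifts and reflections of the generic weight}

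\begin{lemma}\label{lem:digits}
The following congruences hold in $\Lambda$.
\begin{enumerate}
\item If $l,m\geq0$ and $s(l+m+2)=s(l)+s(m+2)$, then
\[(\Delta^mw)(l)\equiv(\Delta^mw)(0)\pmod{2^{s(m+2)}}.\]
\item If $l\geq0$ is even, then $w(l+1)\equiv w(l)\pmod2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Newton's formula gives
\[(\Delta^mw)(l)=\sum_{i=0}^l\binom li2^{s(m+2+i)-1}y_{m+i}.\]
In the situation of (1), by \eqref{eq:kummer}, the coefficient of $y_{m+i}$ has valuation
\begin{align*}
s(i)-1+s(l-i)+s(m+2+i)-s(l)&\geq s(i)-1+s(l+m+2)-s(l)\\
&=s(i)-1+s(m+2).
\end{align*}
This is at least $s(m+2)$ for $i\geq1$.

For (2), take $m=1$. If $i$ is odd, then $\binom li$ is even because $l$ is even. If $i$ is even, then $3+i$ is not a power of $2$, so $2^{s(3+i)-1}$ is even.
\end{proof}

\begin{definition}
Let $R$ be the set of series $\sum_{n\geq0}r_nz^n\in\Lambda[[z]]$ such that $r_n\in2^{s(n)}\Lambda$ for all $n$.
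\end{definition}

Since $\xi_2(2^n/n!)=s(n)$, this is a $2$-adic form of the ring of Hurwitz series in $2z$. The inequality in \eqref{eq:kummer} shows directly that $R$ is a ring containing $\Lambda$. If $H\in R$ has constant term $1$, then $1/H=\sum_{i\geq0}(1-H)^i$ lies in $R$. Note also that $2z^L\in R$ when $L$ is a power of $2$.

\begin{lemma}\label{lem:symmetry}
Let $L\geq4$ be a power of $2$, and suppose that $A,B\in R$. Then $A',B',B^*\in R$, and
\[A'\equiv A,\qquad B'\equiv B^*\equiv B\pmod{2R}.\]
\end{lemma}
\begin{proof}
Consider the functions $w'(x)=w(L+x)$ and $w^*(x)=w(L-3-x)$ on $\{0,\dotsc,L-3\}$. For $0\leq m\leq L-3$ we have
\[(\Delta^mw')(0)=(\Delta^mw)(L),\qquad(\Delta^mw^*)(0)=(-1)^m(\Delta^mw)(L-3-m).\]
Lemma~\ref{lem:digits}(1) applies to $l=L$ because $m+2<L$. It applies to $l=L-3-m$ because $l+(m+2)=L-1$, so the binary digits of $l$ and $m+2$ are complementary. Both differences are therefore congruent to $2^{s(m+2)-1}y_m$ modulo $2^{s(m+2)}$; the sign $(-1)^m$ does not affect this residue.

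Let $f$ be $w'$ or $w^*$. We have shown that $(\Delta^mf)(0)=2^{s(m+2)-1}\tilde y_m$ for some $\tilde y_m\in y_m+2\Lambda$. Let $\sigma$ be the ring endomorphism of $\Lambda$ that sends $y_m$ to $\tilde y_m$ for $m\leq L-3$ and fixes the other variables. By Newton's formula, $\sigma(w(x))=f(x)$ for $0\leq x\leq L-3$. Also $\sigma(g)-g\in2\Lambda$ for every $g\in\Lambda$. If we apply $\sigma$ to series coefficientwise, it follows that $\sigma(H)-H\in2R$ for every $H\in R$.

For $f=w'$ we have $\sigma(A)=A'$ and $\sigma(B)=B'$. For $f=w^*$ we have $\sigma(B)=B^*$, since a continuant is unchanged when its entries are listed in reverse order.
\end{proof}

\begin{proposition}\label{prop:AB}
For every power of two $L\geq4$, both $A_L$ and $B_L$ belong to $R$.
\end{proposition}
\begin{proof}
The polynomials $A_4=1-2(y_0+y_1)z$ and $B_4=2z-2w(1)z^2$ belong to $R$. Suppose that $A=A_L$ and $B=B_L$ belong to $R$, so that Lemma~\ref{lem:symmetry} applies. Since $A$ is a unit of $R$ and $4z^L\in2R$, identity \eqref{eq:AE} shows that $E\in R$ and
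\[AE\equiv B^2\pmod{2R}.\]
Thus every factor on the right sides of \eqref{eq:A} and \eqref{eq:B} lies in $R$, and these identities reduce to
\[2A_{2L}\equiv-(u+v)AB,\qquad 2B_{2L}\equiv-(u+v)B^2\pmod{2R}.\]
By Lemma~\ref{lem:digits}(2) with $l=L-2$, we have $u+v\in2\Lambda$. Hence $2A_{2L}$ and $2B_{2L}$ lie in $2R$. As $\Lambda[[z]]$ is torsion-free, $A_{2L}$ and $B_{2L}$ lie in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Choose a power of two $L\geq n+3$. By \eqref{eq:convergent}, the coefficient of $z^{n+1}$ in $B_L/A_L$ is $2C_n^w$. This series lies in $R$ by Proposition~\ref{prop:AB}, so $2C_n^w\in2^{s(n+1)}\Lambda$. Finally, $C_n^w$ involves only $w(0),\dotsc,w(n-1)$, and hence only $y_0,\dotsc,y_{n-1}$.
\end{proof}

\subsection{Proof of the main theorem}

Call $f:\Z_{\geq0}\to\Z$ \emph{admissible} if $2^{s(m+2)-1}\mid(\Delta^mf)(0)$ for all $m\geq0$. These are the weights obtained from $w$ by substituting integers for the $y_m$. We prove a comparison between two weights, of which Theorem~\ref{thm:main} is a special case.

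\begin{theorem}\label{thm:compare}
Let $f$ be an admissible weight all of whose values are odd, let $b:\Z_{\geq0}\to\Z$, and let $j,N\geq0$. If $j=0$, assume also that all values of $b$ are odd. The following are equivalent:
\begin{enumerate}
\item $C_n^b\equiv C_n^f\pmod{2^{j+\kappa_n}}$ for $1\leq n\leq N$;
\item $(\Delta^{n-1}b)(0)\equiv(\Delta^{n-1}f)(0)\pmod{2^{j+\kappa_n}}$ for $1\leq n\leq N$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $N$, the case $N=0$ being empty. For $N\geq1$ we may assume that both families of congruences hold for $n<N$, and we must show that the two congruences for $n=N$ are equivalent. The values $b(0),\dotsc,b(N-2)$ are odd. This is assumed if $j=0$, and if $j\geq1$ Newton's formula shows that they agree with the values of $f$ modulo $2$.

Put
\[\delta=(\Delta^{N-1}b)(0)-(\Delta^{N-1}f)(0),\qquad g(x)=b(x)-\delta\binom{x}{N-1}.\]
At $0$, the differences of $g$ of order less than $N-1$ equal those of $b$, and the difference of order $N-1$ equals that of $f$. So for $0\leq m\leq N-1$, the numbers $(\Delta^mg)(0)/2^{\kappa_{m+1}}$ and $(\Delta^mf)(0)/2^{\kappa_{m+1}}$ are integers that are congruent modulo $2^j$. Substituting them into the polynomial $P_N$ of Theorem~\ref{thm:integral} gives
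\[C_N^g\equiv C_N^f\pmod{2^{j+\kappa_N}}.\]

The weights $b$ and $g$ agree on $\{0,\dotsc,N-2\}$. Only one Dyck path of semilength $N$ has an up-step beginning at height $N-1$, namely the path that starts with $N$ up-steps. Therefore
\[C_N^b-C_N^g=b(0)\dotsm b(N-2)\,\delta.\]
The factor multiplying $\delta$ is odd, so $2^{j+\kappa_N}$ divides $C_N^b-C_N^f$ if and only if it divides $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An integer has valuation $\kappa_n$ if and only if it is congruent to $C_n$ modulo $2^{1+\kappa_n}$. Apply Theorem~\ref{thm:compare} with $j=1$ and the constant weight $f=1$. Since $1+\kappa_{m+1}=s(m+2)$, its second condition says that $b(0)$ is odd and that $2^{s(m+2)}\mid(\Delta^mb)(0)$ for $1\leq m\leq N-1$.
\end{proof}

\subsection{Consequences}

Theorem~\ref{thm:GG} follows from Theorem~\ref{thm:main}, because $s(3)=2$ and $s(m+2)\leq m$ for $m\geq2$. We next show that the conjecture of Gao and Gu lacks exactly one congruence. In particular, the failure at $n=4$ found in \cite{IP} occurs in every counterexample.

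\begin{corollary}\label{cor:conj}
Let $b:\Z_{\geq0}\to\Z$ satisfy $2^{m-s(m)}\mid(\Delta^mb)(0)$ for all $m\geq2$. Then $\xi_2(C_n^b)=\xi_2(C_n)$ for all $n$ if and only if
\[b(0)\text{ is odd},\qquad b(0)\equiv b(1)\pmod4,\qquad b(2)\equiv b(3)\pmod4.\]
\end{corollary}
\begin{proof}
We have $m-s(m)=s(m+2)$ for $m=2$. For $m\geq4$, put $r=\lfloor m/2\rfloor\geq2$. Then
\[m-s(m)=\xi_2(m!)\geq r+1\geq s(r+1)+1\geq s(m+2).\]
So the conditions of Theorem~\ref{thm:main} reduce to $2\nmid b(0)$, $4\mid(\Delta b)(0)$ and $4\mid(\Delta^3b)(0)$. To finish, observe that
\[b(3)-b(2)=(\Delta b)(0)+2(\Delta^2b)(0)+(\Delta^3b)(0)\]
and that $(\Delta^2b)(0)$ is even.
\end{proof}

If $b(x)=\sum c_ix^i\in\Z[x]$, then $m!\mid(\Delta^mb)(0)$, so the corollary applies. Here $b(1)-b(0)=c_1+c_2+\dotsb$ and
\[b(3)-b(2)\equiv b(-1)-c_0-2c_1\equiv b(1)-b(0)+2(c_3+c_5+\dotsb)\pmod4,\]
which recovers An's criterion \eqref{eq:An}.

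The hypotheses of Theorem~\ref{thm:GG} are invariant under $S$. The weakest sufficient condition with this invariance is the following.

\begin{corollary}\label{cor:shift}
Let $b:\Z_{\geq0}\to\Z$. Then $\xi_2(C_n^{S^xb})=\xi_2(C_n)$ for all $n,x\geq0$ if and only if $b(0)$ is odd and $2^r\mid(\Delta^{2^r-3}b)(x)$ for all $r\geq2$ and $x\geq0$.
\end{corollary}
\begin{proof}
For necessity, apply Theorem~\ref{thm:main} to $S^xb$ and take $m=2^r-3$. Conversely, the case $r=2$ shows that all values of $b$ are odd. Given $m\geq1$, let $r=\max(2,s(m+2))$. Then $m\geq2^r-3$, so $2^r$ divides every value of $\Delta^mb$. Thus Theorem~\ref{thm:main} applies to each $S^xb$.
\end{proof}

At the end of their proof of Theorem~\ref{thm:GG}, Gao and Gu observe that if its hypothesis on $\Delta b$ is replaced by $\Delta b\equiv2\pmod4$, then the valuations agree for odd $n$ and increase for positive even $n$. We can characterize this behavior as well.

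\begin{corollary}\label{cor:ineq}
Let $b:\Z_{\geq0}\to\Z$.
\begin{enumerate}
\item If $b$ is admissible, then $\xi_2(C_n^b)\geq\xi_2(C_n)$ for all $n$. The converse holds when all values of $b$ are odd.
\item We have $\xi_2(C_n^b)=\xi_2(C_n)$ for all odd $n$ and $\xi_2(C_n^b)>\xi_2(C_n)$ for all even $n\geq2$ if and only if $b(0)$ is odd, $(\Delta b)(0)\equiv2\pmod4$, and $2^{s(m+2)}\mid(\Delta^mb)(0)$ for all $m\geq2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Theorem~\ref{thm:integral} and from Theorem~\ref{thm:compare} with $f=1$ and $j=0$.

For (2), take $f(x)=(-1)^x$, which is admissible since $(\Delta^mf)(0)=(-2)^m$. By \eqref{eq:cf}, the series $G(z)=\sum C_n^fz^n$ is the unique solution of $G(z)=1+zG(z)G(-z)$. The Catalan series $c(z)$ satisfies $c=1+zc^2$, from which one checks that $1+zc(-z^2)$ is a solution. Hence $C_{2i+1}^f=(-1)^iC_i$ and $C_{2i+2}^f=0$ for $i\geq0$. Since $\kappa_i=\kappa_{2i+1}$, the stated behavior of the valuations is equivalent to $C_n^b\equiv C_n^f\pmod{2^{1+\kappa_n}}$ for all $n\geq1$. Now apply Theorem~\ref{thm:compare} with $j=1$, using $s(m+2)\leq m$ for $m\geq2$.
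\end{proof}

\section{Generalizations to prime powers}\label{sec:q}

Let $q=p^k$, where $p$ is prime and $k\geq1$. In a \emph{$q$-ary tree}, each vertex has $q$ ordered positions for children, any of which may be empty. Give a vertex the weight $b(i)$ if exactly $i$ edges on its path from the root use a position other than the last, and give a tree the product of its vertex weights. The \emph{weighted $q$-Catalan number} $C_n^{(q)}(b)$ is the total weight of the $q$-ary trees with $n$ vertices. Removing the root shows that the series $F(x)=\sum_{n\geq0}C_n^{(q)}(S^xb)z^n$ satisfy
\begin{equation}\label{eq:F}
F(x)=1+z\,b(x)F(x)F(x+1)^{q-1}.
\end{equation}
For $b=1$ we get $C_n^{(q)}=(qn)!/(n!\,N_n!)$, where $N_n=(q-1)n+1$. Extending the notation of Section~\ref{sec:thm}, put
\[\kappa_n=\xi_p\bigl(C_n^{(q)}\bigr)=\frac{s_p(N_n)-1}{p-1}.\]
In particular $\kappa_0=\kappa_1=0$ and $\kappa_2=k$.

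Konvalinka \cite{Ko} extended the theorem of Postnikov and Sagan to these numbers. Gao and Gu \cite[Theorem 3.1]{GG} weakened his hypotheses, obtaining $C_n^{(q)}(b)\equiv C_n^{(q)}\pmod{p^{k+\kappa_n}}$ when $q\mid b(0)-1$, $q^2\mid\Delta b$, and $q^m\mid\Delta^mb$ for all $m\geq2$. (An integer divides a function if it divides all of its values.) These hypotheses are invariant under $S$, and we find the best possible hypotheses of this kind.

\begin{theorem}\label{thm:q}
Let $b:\Z_{\geq0}\to\Z$ and $j\geq1$. The following are equivalent:
\begin{enumerate}
\item $C_n^{(q)}(S^xb)\equiv C_n^{(q)}\pmod{p^{j+\kappa_n}}$ for all $n,x\geq0$;
\item $p^{j+\kappa_{m+1}}\mid\Delta^m(b-1)$ for all $m\geq0$.
\end{enumerate}
\end{theorem}

The integer $\kappa_n$ is smaller than the number of base $p$ digits of $N_n$, so $p^{\kappa_n}\leq N_n\leq qn$ for $n\geq1$. For $j=k$, the divisor in (2) is therefore at most $q^2(m+1)$, in place of $q^m$.

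The proof needs two lemmas. Let $\lambda_n=\max\{\kappa_i:0\leq i\leq\max(n,2)\}$. This sequence is nondecreasing, and $\lambda_0=\lambda_1=\lambda_2=k$.

\begin{lemma}\label{lem:lambda}
For all $m,n\geq0$,
\[\kappa_{m+n+1}\leq\kappa_m+\kappa_n+k,\qquad\lambda_{n+1}\leq\lambda_n+k,\qquad\lambda_{m+n+1}\leq\lambda_m+\lambda_n+1.\]
\end{lemma}
\begin{proof}
We have $N_{m+n+1}=N_m+N_n+(q-2)$ and $s_p(q-2)=k(p-1)-1$. The first inequality thus follows from the subadditivity of $s_p$. Its case $m=0$ gives the second.

For the third, let $D=\max(m,n,2)$. Then $\lambda_m+\lambda_n\geq\lambda_D+k$, so it suffices to show that $\kappa_i\leq\lambda_D+k+1$ for all $i\leq2D+1$. The numbers $n_e=2(q^e-1)/(q-1)$ satisfy $n_1=2$, $N_{n_e}=2q^e-1$ and $\kappa_{n_e}=ek$. Choose $e\geq1$ with $n_e\leq D<n_{e+1}$, so that $\lambda_D\geq ek$. If $i\leq2D+1$, then $i<2n_{e+1}$, and so $N_i=dq^{e+1}+r$ with $0\leq d\leq3$ and $0\leq r<q^{e+1}$. Now $s_p(d)\leq p$ and $s_p(r)\leq(e+1)k(p-1)$, whence $\kappa_i\leq(e+1)k+1\leq\lambda_D+k+1$.
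\end{proof}

The first inequality gives $\kappa_3\leq k$ and then $k+\kappa_{m+1}\leq km$ for all $m\geq2$. So Theorem~\ref{thm:q} with $j=k$ contains the theorem of Gao and Gu quoted above.

Let $c=\sum_{n\geq0}C_n^{(q)}z^n$ and $t=zc^{q-1}$. The equation $c=1+zc^q$ says that $1/c=1-t$.

\begin{lemma}\label{lem:coefficient}
For $0\leq l\leq n$, the coefficient of $z^n$ in $ct^l$ has $p$-adic valuation at least $\kappa_n-\kappa_l$.
\end{lemma}
\begin{proof}
Put $d=n-l$ and $M=N_l$, so that $ct^l=z^lc^M$ and $N_n=M+(q-1)d$. By Lagrange inversion (see \cite[Section 5.4]{GKP}), the coefficient equals
\[\frac{M}{qd+M}\binom{qd+M}{d}=\binom{qd+M-1}{qd}\cdot\frac{(qd)!\,M!}{d!\,N_n!}.\]
Since $qd+M=d+N_n$ and $s_p(qd)=s_p(d)$, Legendre's formula shows that the last fraction has valuation $(s_p(N_n)-s_p(M))/(p-1)=\kappa_n-\kappa_l$.
\end{proof}

Following an idea of Postnikov and Sagan \cite{PS}, we now use classes of functions that behave well under the operations in the tree recursion. We apply them to the coefficients of $F/c$ as a series in $t$.

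\begin{proof}[Proof of Theorem~\ref{thm:q}]
Assume (2). This condition is invariant under $S$, so it suffices to prove (1) for $x=0$. We allow weights with values in the localization $\Z_{(p)}$. Since $b(0)\equiv1\pmod{p^j}$, we have $b(0)^nC_n^{(q)}\equiv C_n^{(q)}\pmod{p^{j+\kappa_n}}$. Also $C_n^{(q)}(b)=b(0)^nC_n^{(q)}(b/b(0))$, and $b/b(0)$ satisfies (2). We may therefore assume that $b(0)=1$.

For $n\geq0$, let $\F_n$ be the set of functions $f:\Z_{\geq0}\to\Z_{(p)}$ such that $p^{j+\lambda_{m+n}}\mid\Delta^mf$ for all $m\geq0$. These sets form a decreasing chain of additive groups, each closed under $S$. Moreover,
\begin{equation}\label{eq:closure}
\Delta\F_n\subseteq\F_{n+1},\qquad q\F_n\subseteq\F_{n+1},\qquad\F_n\cdot\F_{n'}\subseteq\F_{n+n'+1}.
\end{equation}
The first inclusion holds by definition and the second by Lemma~\ref{lem:lambda}. The third follows from the last inequality of that lemma, the assumption $j\geq1$, and the Leibniz rule
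\[\Delta^m(fg)=\sum_{i=0}^m\binom mi(\Delta^if)(S^i\Delta^{m-i}g).\]

Let $a=b-1$. Since $a(0)=0$ and $p^{j+k}\mid\Delta a$, we have $p^{j+k}\mid a$. A divisor of a function also divides all of its differences, so (2) now gives $a\in\F_1\subseteq\F_0$.

As $t=z+\dotsb$ has integer coefficients, we can write $F=c(1+\eta)$, where $\eta=\sum_{n\geq1}\eta_nt^n$ for some functions $\eta_n:\Z_{\geq0}\to\Z_{(p)}$. Dividing \eqref{eq:F} by $c$ gives
\[\eta=t\bigl((1+a)(1+\eta)(1+S\eta)^{q-1}-1\bigr).\]
We claim that $\eta_n\in\F_n$ for all $n\geq1$. This holds for $\eta_1=a$. For $n\geq1$, the function $\eta_{n+1}$ is the sum of
\[\eta_n+(q-1)S\eta_n=q\eta_n+(q-1)\Delta\eta_n\]
and an integer combination of products with at least two factors. Each factor is $a$, $\eta_i$ or $S\eta_i$, and the indices in each product add up to $n$ if $a$ is given index $0$. By induction and \eqref{eq:closure}, all these terms lie in $\F_{n+1}$, which proves the claim.

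In particular $p^{j+\kappa_l}\mid\eta_l(0)$. By Lemma~\ref{lem:coefficient}, every term of
\[C_n^{(q)}(b)-C_n^{(q)}=\sum_{l=1}^n\eta_l(0)\,[z^n](ct^l)\]
is divisible by $p^{j+\kappa_n}$. This proves (1).

Conversely, assume (1). We prove (2) by induction on $m$. The case $m=0$ holds because $C_1^{(q)}(S^xb)=b(x)$. Let $m\geq1$, fix $x\geq0$, and put
\[f=S^xb,\qquad g(y)=\sum_{l=0}^{m-1}\binom yl(\Delta^lf)(0).\]
For $i<m$, the values of $\Delta^i(g-1)$ are integer combinations of values of $\Delta^i(f-1)$. For $i\geq m$ they vanish. By the induction hypothesis, $g$ satisfies (2), and so it satisfies (1). Hence $p^{j+\kappa_{m+1}}$ divides $C_{m+1}^{(q)}(f)-C_{m+1}^{(q)}(g)$.

Now $f$ and $g$ agree on $\{0,\dotsc,m-1\}$, and $f(m)-g(m)=(\Delta^mb)(x)$. The only trees on $m+1$ vertices whose weight involves $f(m)$ are the $(q-1)^m$ chains that never use the last position. Therefore
\[C_{m+1}^{(q)}(f)-C_{m+1}^{(q)}(g)=(q-1)^mf(0)\dotsm f(m-1)\,(\Delta^mb)(x).\]
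The factor multiplying $(\Delta^mb)(x)$ is prime to $p$ by the case $m=0$, and the induction is complete.
\end{proof}

In view of Theorem~\ref{thm:main}, one might expect Theorem~\ref{thm:q} to remain true when both conditions are imposed only at $x=0$. This fails for $q=3$.

\begin{example}\label{ex:q3}
Let $q=3$, $j=1$ and $b(x)=1+3\binom x3$. Since $C_4^{(3)}=55$, we have $\kappa_4=0$, so $3^{1+\kappa_{m+1}}$ divides $(\Delta^m(b-1))(0)$ for every $m$. Solving \eqref{eq:F} from $x=7$ down to $x=0$ gives the following coefficients of $F(x)$ modulo $27$.
\[\begin{array}{c|c|ccccccccc}
x&b(x)\bmod27&1&z&z^2&z^3&z^4&z^5&z^6&z^7&z^8\\\hline
7&25&1&25\\
6&7&1&7&21\\
5&4&1&4&18&12\\
4&13&1&13&3&15&4\\
3&4&1&4&12&3&10&12\\
2&1&1&1&9&3&1&0&6\\
1&1&1&1&3&24&19&21&3&21\\
0&1&1&1&3&12&25&3&24&21&0
\end{array}\]
Thus $27\mid C_8^{(3)}(b)$, whereas $C_8^{(3)}=43263\equiv9\pmod{27}$.
\end{example}

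For $q>2$, we leave open the problem of describing the weights that satisfy the congruences of Theorem~\ref{thm:q}(1) at $x=0$ alone.

\begin{thebibliography}{9}

\bibitem{An}
Junkyu An.
\newblock {\em Combinatorial enumeration of weighted Catalan numbers}.
\newblock PhD thesis, Massachusetts Institute of Technology, 2010.

\bibitem{DS}
Emeric Deutsch and Bruce~E. Sagan.
\newblock Congruences for Catalan and Motzkin numbers and related sequences.
\newblock {\em J. Number Theory}, 117(1):191--215, 2006.

\bibitem{Fl}
Philippe Flajolet.
\newblock Combinatorial aspects of continued fractions.
\newblock {\em Discrete Math.}, 32(2):125--161, 1980.

\bibitem{GG}
Yibo Gao and Andrew Gu.
\newblock Arithmetic of weighted Catalan numbers.
\newblock {\em J. Number Theory}, 226:213--242, 2021. arXiv:1908.03914.

\bibitem{GKP}
Ronald~L. Graham, Donald~E. Knuth, and Oren Patashnik.
\newblock {\em Concrete Mathematics}.
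\newblock Addison-Wesley, Reading, MA, second edition, 1994.

\bibitem{IP}
Ryota Inagaki and Dimana Pramatarova.
\newblock Counterexamples to a conjecture of Gao and Gu on weighted Catalan numbers.
\newblock Preprint, 2026. arXiv:2611.26953.

\bibitem{Ko}
Matja\v{z} Konvalinka.
\newblock Divisibility of generalized Catalan numbers.
\newblock {\em J. Combin. Theory Ser. A}, 114(6):1089--1100, 2007.

\bibitem{PS}
Alexander Postnikov and Bruce~E. Sagan.
\newblock What power of two divides a weighted Catalan number?
\newblock {\em J. Combin. Theory Ser. A}, 114(5):970--977, 2007.

\end{thebibliography}

\end{document}
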